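\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newcommand{\cc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Safe}{\mathrm{Safe}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\probe}{\mathsf{probe}}
\newcommand{\alarm}{\mathsf{alarm}}
\newcommand{\lend}{\mathord{\vdash}}
\newcommand{\rend}{\mathord{\dashv}}
\newcommand{\lem}{\leq_{\mathrm m}}

\title{On the Degrees of the Word Problem for\\
Automaton Groups and Automaton Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which decision problems occur, up to conjunctive log-space
reductions, as word problems of automaton groups. Such a word problem always
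asks whether all bad words are unreachable from the input under finitely many
easy, length-preserving maps. We prove that there is no other restriction:
every problem of this form is equivalent to the word problem of an automaton
group over the binary alphabet. Hence automaton groups and automaton semigroups
have word problems of exactly the same degrees. There are automaton groups
whose word problems are complete for \cc{NL}, \cc{P}, \cc{NP}, \cc{coNP}, any
higher level of the polynomial hierarchy, $\oplus\cc{P}$ or \cc{PP}, and others
whose word problems are as hard as graph isomorphism or factoring, and no
harder. Finally, we construct one automaton group whose finitely generated
subgroups realize every degree in \cc{PSpace}. Automaton groups themselves do
not realize all these degrees unless \cc{ESpace} lies in the exponential
hierarchy.

\smallskip\noindent{\scriptsize The results are listed individually after the
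last section.}
\end{abstract}

\section{Introduction}

A group can be given to an algorithm by finitely many relations or by a finite
Mealy automaton. For relations, the word problem was understood in two stages.
Novikov and Boone showed that it can be undecidable. Then Fridman, Clapham and
Boone showed that every recursively enumerable Turing degree occurs
\cite{Fridman,Clapham,Boone}, so that the obvious restriction on its difficulty
is the only one.

For automata, the first stage is complete. Steinberg observed that the word
problem of an automaton group is in \cc{PSpace} and asked whether it can be
complete for this class \cite{Steinberg}. D'Angeli, Rodaro and W\"achter proved
that it can for automaton semigroups, for automaton-inverse semigroups, and for
automaton groups with a rational constraint \cite{DRW}. W\"achter and Wei{\ss}
removed the constraint, even over the binary alphabet \cite{WW}. At the other
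end, the word problem is in logarithmic space for linear groups \cite{LZ} and
contracting groups \cite{BFLW}, and in quasi-linear time for automata of
polynomial activity \cite{Bondarenko}.

Little has been known about the range in between. The \emph{uniform} word
problem for finitary automata is \cc{coNP}-complete \cite{KW}, but each of these
automata generates a finite group. Word problems of prescribed complexity have
been obtained in other classes, such as finitely presented groups \cite{SBR} and
residually finite groups \cite{GZ,KMS}. We are not aware of any earlier automaton
group whose word problem is known to be complete for \cc{P}, \cc{NP} or
\cc{coNP}. The difficulty lies in the upper bound. An automaton group is
generated by \emph{all} states of its automaton. If the automaton simulates a
machine, then the word problem also speaks about interrupted computations, and
about arbitrary products of states taken from unrelated computations. Each of
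these questions might be much harder than the one we wanted to encode.

In this paper, we carry out the second stage. A word over the states acts
trivially if and only if it never turns, by reading letters, into a word that
moves a letter. We call languages with a description of this kind
\emph{coinductive}. Our main result, Theorem~\ref{thm:main}, says that every
coinductive language is log-space equivalent to the word problem of an automaton
group over the binary alphabet. The word problems of automaton semigroups are
coinductive as well. So the gap between semigroups and groups, which was the
theme of \cite{DRW} and was closed for the hardest degree in \cite{WW}, does not
exist in any degree. Proposition~\ref{prop:classes} lists some of the degrees
that we obtain.

If we pass to finitely generated subgroups, then even coinductivity disappears
as a restriction: the subgroups of one automaton group realize every degree in
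\cc{PSpace} (Theorem~\ref{thm:subgroups}). This is a real difference unless an
unexpected collapse of complexity classes occurs (Proposition~\ref{prop:gap}).

Our construction stores a machine configuration in an element $h$ of a
lamplighter group. Two further states $a$ and $b$ test the input word before and
after $h$ has acted on it. The commutator of $a$ and $hbh^{-1}$ is non-trivial
precisely if some input passes both tests and ends by exhibiting a fault. We can
describe all relations between these elements, and this gives the upper bound.
Several ingredients have a history. Binary counters in the input word are used in
\cite{DRW}, and commutators serve as conjunctions in \cite{WW}, following
Barrington. Reading letters simulates a machine on a word of states in
\cite{Gillibert,BM}. Wreath products over the adding machine appear in
\cite{BS}. Encoding a set by commutators of conjugates goes back to Hall
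\cite{Hall}; see also \cite{Meskin}.

\section{Preliminaries}

\paragraph{Fundamentals}
We write $\Sigma^*$ for the set of words over an alphabet $\Sigma$ and
$\varepsilon$ for the empty word. Bit strings of length $\ell$ are identified
with elements of $\Z/2^\ell$, least significant bit first. For an integer
$p\neq0$, let $2^{\nu(p)}$ be the largest power of $2$ dividing $p$.

\paragraph{Complexity and Reductions}
We refer to \cite{Pap} for standard notions and standard complete problems. We
write $K\lem L$ if $K$ is many-one reducible to $L$ in logarithmic space. A
\emph{conjunctive reduction} from $K$ to $L$ is an algorithm that, on input $x$,
either correctly declares $x\notin K$ or prints a possibly empty list of words
such that $x\in K$ if and only if all of them are in $L$. We write $K\leq L$ if
there is one that runs in logarithmic space. This relation is transitive. We call
$K$ and $L$ \emph{equivalent} if $K\leq L\leq K$, and the equivalence classes are
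the \emph{degrees}.

A language $S\subseteq A^*$ is \emph{coinductive} if there are a set
$\Bad\subseteq A^*$ and length-preserving maps $f_1,\dots,f_d\colon A^*\to A^*$,
all computable in logarithmic space, such that
\[
  x\in S \iff f_{i_k}(\cdots f_{i_1}(x)\cdots)\notin\Bad
  \text{ for all } k\geq0 \text{ and all } i_1,\dots,i_k .
\]
Thus $S$ is the largest set that avoids $\Bad$ and is closed under all $f_i$.
By Savitch's theorem, $S$ is in \cc{PSpace}.

\paragraph{Machines}
A \emph{linear-bounded machine} is a non-deterministic one-tape Turing machine
whose tape has the form $\lend s_1\cdots s_n\rend$. It never overwrites, creates
or passes an end marker, its head moves in every step, and it has a distinguished
\emph{alarm state}. A \emph{configuration} consists of any such tape, any head
position and any state; it need not be reachable from an initial one. The set
$\Safe(\mathcal M)$ consists of the configurations of $\mathcal M$ from which
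the alarm state cannot be reached.

\paragraph{Automata}
An \emph{automaton} has a finite set $Q$ of states and an alphabet $\Sigma$. On
reading a letter $y$, a state $q$ outputs a letter $y^q$ and changes into a state
$q\cdot y$. As in \cite{DRW}, we allow both to be undefined. Reading a word $u$
letter by letter defines $u^q$ and $q\cdot u$. Words of states act from left to
right: for $w=q_1\cdots q_n$, we set $u^w=(\cdots(u^{q_1})\cdots)^{q_n}$ and
\[
  w\cdot u=(q_1\cdot u)\,(q_2\cdot u^{q_1})\cdots(q_n\cdot u^{q_1\cdots q_{n-1}}).
\]
The word $w\cdot u$ is the \emph{section} of $w$ at $u$. It satisfies
$(uu')^w=u^w\,u'^{\,w\cdot u}$.

\paragraph{Automaton Semigroups and Groups}
The partial maps $u\mapsto u^q$ generate an \emph{automaton semigroup}. If every
state permutes $\Sigma$, then we speak of a \emph{$\mathscr G$-automaton}
$\mathcal T$. In this case, we add inverse states $q^{-1}$, obtained by exchanging
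input and output, and the states generate the \emph{automaton group}
$\mathscr G(\mathcal T)$. Automaton groups, and the automaton-inverse semigroups
of \cite{DRW}, are automaton semigroups. We write $\id$ for a state that copies
every letter and never changes.

\begin{example}\label{ex:adding}
Let the state $t_c$, for $c\in\{0,1\}$, read a bit $x$, output $x+c \bmod 2$ and
change into $t_{cx}$. Then $t_1$ adds $1$ to every element of $\Z/2^\ell$. Its
section is $t_1$ at the residue $-1$ and $t_0$ at all others. The section of
$t_1^{-1}$ is $t_1^{-1}$ at the residue $0$ and $t_0^{-1}$ at all others.
\end{example}

\section{Degrees of the Word Problem}

\paragraph{Word Problems}
The \emph{word problem} of an automaton semigroup is the following problem.
\begin{center}
\begin{tabular}{ll}
\textbf{Constant:} & an automaton with state set $Q$\\
\textbf{Input:} & non-empty words $w,w'$ over $Q$\\
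\textbf{Question:} & do $w$ and $w'$ define the same partial map?
\end{tabular}
\end{center}
For a finitely generated group, we use the equivalent question whether one word
over the generators and their inverses is trivial. The degree does not depend on
the generating set. We are going to prove the following two results.

\begin{theorem}\label{thm:main}
For a language $L$, the following statements are equivalent.
\begin{enumerate}
\item $L$ is equivalent to the word problem of an automaton group over $\{0,1\}$.
\item $L$ is equivalent to the word problem of an automaton semigroup.
\item $L$ is equivalent to a coinductive language.
\end{enumerate}
More precisely, for every coinductive $S$, there is an automaton group over
$\{0,1\}$ whose word problem $W$ satisfies $S\lem W\leq S$.
\end{theorem}

\begin{theorem}\label{thm:subgroups}
There is an automaton group $U$ over $\{0,1\}$ such that, for every
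$L\in\cc{PSpace}$, some finitely generated subgroup of $U$ has a word problem $W$
with $L\lem W\leq L$.
\end{theorem}

\subsection{Restrictions}

The necessary condition is the observation behind the known \cc{PSpace}
algorithm \cite{Steinberg,DRW}.

\begin{prop}\label{prop:necessary}
The word problem of every automaton semigroup is coinductive.
\end{prop}
\begin{proof}
Write an instance as $w\#w'$. Let $\Bad$ consist of the malformed inputs and of
the instances for which $w$ and $w'$ differ on some letter, in their output or in
being defined. For $y\in\Sigma$, let $f_y$ map $w\#w'$ to
$(w\cdot y)\#(w'\cdot y)$ if both sections are defined, and let it fix all other
inputs. If $w$ and $w'$ define the same map, then so do their sections, and no
bad word is reached. Otherwise, let $uy$ be a shortest word on which they differ.
Both are defined on $u$, and the pair of their sections at $u$ is reachable and
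bad.
\end{proof}

This condition has consequences beyond membership in \cc{PSpace}. The next proof
follows the idea of the Karp--Lipton theorem \cite{KL}.

\begin{prop}\label{prop:KL}
A coinductive language with polynomial-size circuits is in $\Sigma_2^{\mathrm p}$.
\end{prop}
\begin{proof}
A word $x$ is in $S$ if and only if there is a polynomial-size circuit $C$
accepting $x$ with the following property: whenever $C$ accepts a word $y$ of
length $|x|$, we have $y\notin\Bad$ and $C$ accepts all $f_i(y)$. Indeed, such a
circuit accepts only words of $S$, and a circuit for $S$ has this property.
\end{proof}

\subsection{Realizations}

We pass from a coinductive language to a machine, then to a rewriting system,
then to a $\mathscr G$-automaton, and finally to the binary alphabet. In each
step, we have to control all instances of the new problem, including those that
encode nothing.

\begin{prop}\label{prop:machine}
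For every coinductive $S$, there is a linear-bounded machine $\mathcal M$ with
$S\lem\Safe(\mathcal M)\leq S$. The first reduction can be chosen to produce
tapes whose length, including the end markers, is a power of $2$.
\end{prop}
\begin{proof}
Logarithmic space can be simulated by a deterministic two-way finite automaton
with several read-only heads \cite{Hartmanis}. So there is such an automaton
$\mathcal N$, with one-way output and $d$ start states, that behaves as follows.
Started in its $i$-th start state on $\square x\square$, with all heads on the
left blank, it prints $f_i(x)$, halts and reports whether $x\in\Bad$.

The tape of $\mathcal M$ has an input track over $A\cup\{\square\}$, an output
track over $A$, and tracks for pebbles: one pebble for each head of $\mathcal N$
and one for the output position. A tape is \emph{well-formed} if its input track
is $\square x\square^m$ with $x\in A^*$ and $m\geq1$, and each pebble occurs
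exactly once. It is \emph{clean} if, in addition, the output track is filled with
a fixed default letter, the head pebbles are on the first cell, and the output
pebble is on the second cell.

The machine works in \emph{phases}. Each phase starts and ends on $\lend$ and
consists of a bounded number of complete passes over the tape. It begins by
checking that the tape is well-formed, and raises the alarm if not. A \emph{step
phase} simulates one step of $\mathcal N$, whose state is kept in the finite
control. If $\mathcal N$ has halted with the report $x\in\Bad$, the alarm is
raised. If it has halted without this report, a \emph{reset phase} follows. It
overwrites the non-blank part of the input track by the output track, makes the
tape clean, and ends in a state $q_0$. In $q_0$, the machine chooses a start state
of $\mathcal N$ and continues with step phases. This is its only
non-deterministic move. Every situation not covered by this description, such as
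a pebble leaving the tape, raises the alarm.

Consider a clean tape holding $x$, with the head on $\lend$ in state $q_0$. If
$x\in\Bad$, the alarm is raised. Otherwise, the next visits to $q_0$ occur with
the clean tapes holding $f_1(x),\dots,f_d(x)$. Hence this configuration is safe
if and only if $x\in S$. Since we are free to choose $m$, this gives the first
reduction.

Now take an arbitrary configuration. The rest of the current phase is a bounded
composition of finite-state passes, so its result is computable in logarithmic
space. During the following step phases, only the state of $\mathcal N$, the
pebble positions and the output track change, and the output track is never
consulted. Logarithmic space therefore suffices to find out whether the machine
raises the alarm, runs forever or reaches $q_0$. In the last case, we can also
compute the tape at that moment, cell by cell. This tape is clean unless we
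started inside a reset phase. If we did, or if we started in $q_0$, we follow each
of the $d$ choices in the same way; any return to $q_0$ now comes after a complete
reset phase. Thus we either find an alarm or obtain at most $d$ clean
configurations, and the given configuration is safe if and only if these are.
This shows $\Safe(\mathcal M)\leq S$.
\end{proof}

\paragraph{Necklace Systems}
A \emph{necklace system} $\mathcal R=(\Gamma,R,P)$ consists of an alphabet
$\Gamma$, a set $R$ of \emph{rules} $\gamma_1\gamma_2\to\gamma_1'\gamma_2'$ over
$\Gamma$, and a set $P\subseteq\Gamma^2$ of \emph{permitted pairs}. Let $V$ be
the vector space over $\mathbb F_2$ with basis $\Gamma$. A \emph{necklace} is a
map $c\colon\Z/2^\ell\to V$ with $\ell\geq1$, given as the list of its values. A
rule can be applied at position $i$ if $(c(i),c(i+1))$ is its left side, and it
replaces these two values by its right side. A necklace is \emph{faulty} if
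$(c(i),c(i+1))\notin P$ for some $i$. In particular, it is faulty if one of its
values is not in $\Gamma$. The set $\Safe(\mathcal R)$ consists of the necklaces
from which no faulty necklace can be reached in zero or more steps.

Let $\mathcal M$ be a linear-bounded machine. We write a configuration as a word
by tagging the scanned symbol with the state, the symbols to its left with
$\mathsf L$ and the symbols to its right with $\mathsf R$. The system
$\mathcal R_{\mathcal M}$ has the tagged symbols as its alphabet. Its rules are
\[
  (s,q)(e,\mathsf R)\to(s',\mathsf L)(e,q')
  \quad\text{and}\quad
  (e,\mathsf L)(s,q)\to(e,q')(s',\mathsf R)
\]
for the transitions of $\mathcal M$ that move right and left, respectively, and
for all neighboring symbols $e$. A pair is permitted if it occurs as a factor in
a concatenation of two configurations, neither of which is in the alarm state.

\begin{prop}\label{prop:necklace}
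A necklace of $\mathcal R_{\mathcal M}$ that is not faulty either contains no
state, and is then safe, or is a cyclic concatenation of configurations. A cyclic
concatenation of configurations is safe if and only if all of them are. In
particular, $\Safe(\mathcal R_{\mathcal M})\leq\Safe(\mathcal M)$.
\end{prop}
\begin{proof}
No rule applies to a necklace without a state. In a permitted pair, $\rend$ is
the first symbol if and only if $\lend$ is the second. The symbol $\lend$ never
has the tag $\mathsf R$, and $\rend$ never has the tag $\mathsf L$. Apart from
the junction $\rend\lend$, the tag $\mathsf L$ is followed by $\mathsf L$ or a
state, while a state or $\mathsf R$ is followed by $\mathsf R$. So a non-faulty
necklace with a state contains a junction, and between consecutive junctions
there is exactly one configuration. No rule matches across a junction. Hence the
configurations in a concatenation evolve independently, and the concatenation is
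faulty exactly if one of them is in the alarm state.
\end{proof}

\paragraph{The Automaton}
Fix any necklace system $\mathcal R=(\Gamma,R,P)$. Let $\Delta$ be the dihedral
group of order $8$, generated by involutions $\alpha$ and $\beta$. The involution
$\zeta=(\alpha\beta)^2$ is central, and $\beta\alpha=\alpha\beta\zeta$. We define
a $\mathscr G$-automaton $\mathcal T_{\mathcal R}$ with two kinds of letters.
\begin{itemize}
\item An \emph{inner letter} is a triple $(x;\xi,\eta)$ of bits.
\item A \emph{closing letter} is a tuple $(x,r,\delta;\xi,\eta,v,\tau)$ with bits
$x,\xi,\eta$, pairs $r,v\in V^2$, an element $\delta\in\Delta$ and a \emph{type}
$\tau\in R\sqcup\{\probe,\alarm\}$. If $\tau$ is a rule, we require that
$\xi\neq\eta$ and that $v$ is its left side. If $\tau=\alarm$, we require
$\xi\neq\eta$ and $v\notin P$.
\end{itemize}
No state will change an entry after the semicolon. For a rule
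$\tau\colon\gamma_1\gamma_2\to\gamma_1'\gamma_2'$ and $k\in\{1,2\}$, let
$\pi_{\tau,k}$ be the permutation of $\Gamma$ that exchanges $\gamma_k$ and
$\gamma_k'$ and fixes everything else. For the other two types, let
$\pi_{\tau,k}$ be the identity. We extend these maps linearly to $V$.

The states are $\id$, $t_0$, $t_1$, $a$, $b_0$, $b_1$ and $\gamma_J$ for
$\gamma\in\Gamma$ and $J\subseteq\{0,1\}$. We abbreviate $t=t_1$, $b=b_1$ and
$\gamma=\gamma_{\{0,1\}}$, and we call $t$, $a$, $b$ and the $\gamma\in\Gamma$ the
\emph{initial states}. In the following list of transitions, entries that are not
mentioned are copied.
\begin{itemize}
\item The state $t_c$ replaces $x$ by $x+c\bmod 2$. It changes into $t_{cx}$ on
an inner letter and into $t$ on a closing letter.
\item On an inner letter, $\gamma_J$ changes into $\gamma_{J\cap\{x\}}$. On a
closing letter with $x\notin J$, it changes into $\gamma$. On a closing letter
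with $x\in J$, let $k=1$ if $x=1$ and $k=2$ if $x=0$. Then it adds $\gamma$ to the
$k$-th component of $r$ and changes into $\pi_{\tau,k}(\gamma)$.
\item On an inner letter with $x=\xi$, the state $a$ remains $a$. On a closing
letter with $x=\xi$ and $r=0$, it replaces $\delta$ by $\delta\alpha$ and remains
$a$. On all other letters, it changes into $\id$.
\item On an inner letter with $x=\eta$, the state $b_e$ remains $b_e$ if
$\xi=\eta$ and changes into $b_0$ if $\xi\neq\eta$. On a closing letter with
$x=\eta$ and $r=v$, provided that $e=1$ or $\tau=\probe$, it changes into $b$ and
replaces $\delta$ by $\delta\beta$ if $\tau=\alarm$ and by $\delta\zeta$
otherwise. On all other letters, it changes into $\id$.
\end{itemize}
Every state permutes the alphabet. On letters with given entries after the
semicolon, these permutations lie in the iterated wreath product of $\Z/2$, $V^2$
and $\Delta$. So they generate a $2$-group. The states $\gamma_J$, $a$ and $b_e$
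have the same transitions as their inverses, since they act on letters as
involutions and never change an entry that determines their next state. No
transition depends on $\delta$.

\paragraph{Rows and the Lamplighter Group}
A \emph{row} of length $\ell\geq1$ consists of $\ell-1$ inner letters and one
closing letter. Its three tracks of bits form residues in $\Z/2^\ell$, which we
again call $x$, $\xi$ and $\eta$. It inherits $r$, $\delta$, $v$ and $\tau$ from
its closing letter. Every input word is a prefix of a sequence of rows.

Let $\Lambda=V\wr\Z$ be the group of pairs $(f,p)$, where $f\colon\Z\to V$ has
finite support and $p\in\Z$, with the product
$(f,p)(f',p')=(j\mapsto f(j)+f'(j-p),\;p+p')$. A word over $t$, $\Gamma$ and their
inverses represents an element $(f,p)$ of $\Lambda$: the number $p$ is the
exponent sum of $t$, and $f(j)$ is the sum of all letters from $\Gamma^{\pm1}$
that follow a prefix with exponent sum $j$. We fold $f$ into the necklace
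\[
  f^{[\ell]}(i)=\sum_{j\equiv i \ (\mathrm{mod}\ 2^\ell)}f(j).
\]

Let such a word read a row of length $\ell$, and put $i=-x-1$. By
Example~\ref{ex:adding}, a state $\gamma$ that follows a prefix with exponent sum
$j$ sees the residue $x+j$. This residue consists only of ones if $j\equiv i$ and
only of zeros if $j\equiv i+1$. Hence the word acts on the row by
\begin{equation}\label{eq:action}
  x\mapsto x+p,\qquad r\mapsto r+\bigl(f^{[\ell]}(i),f^{[\ell]}(i+1)\bigr),
\end{equation}
and its section at the row represents $(f',p)$, where
\begin{equation}\label{eq:section}
  f'(j)=\begin{cases}
  \pi_{\tau,1}(f(j))&\text{if } j\equiv i \pmod{2^\ell},\\
  \pi_{\tau,2}(f(j))&\text{if } j\equiv i+1 \pmod{2^\ell},\\
  f(j)&\text{otherwise.}
  \end{cases}
\end{equation}
So the action depends only on $(f,p)$, and we obtain an action of $\Lambda$. It is
faithful by \eqref{eq:action} for large $\ell$. Note that the section of an element
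of $\Lambda$ at a probe row is the element itself. We call $(f,p)$ \emph{harmless}
if $p=0$ or if the necklace $f^{[\nu(p)+1]}$ is safe.

It remains to describe $a$ and $b$. For a non-empty sequence $u$ of rows, let
\begin{itemize}
\item $A(u)=1$ if every row of $u$ satisfies $x=\xi$ and $r=0$;
\item $B(u)=1$ if every row of $u$ satisfies $x=\eta$ and $r=v$, and every row
that is not a probe row satisfies $\eta=\xi+2^{\ell-1}$, where $\ell$ is its
length.
\end{itemize}
In all other cases, these values are $0$. The states $a$ and $b$ change only
$\delta$-entries. The state $a$ multiplies the last $\delta$-entry of $u$ by
$\alpha^{A(u)}$. The state $b$ multiplies it by $\beta^{B(u)}$ if the last row is
an alarm row, and by $\zeta^{B(u)}$ otherwise.

We can now determine all relations between the initial states. Let $w$ be a word
over them and their inverses; we identify $a^{-1}$ with $a$ and $b^{-1}$ with $b$.
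An occurrence of $a$ or $b$ in $w$ is \emph{located at} $g\in\Lambda$ if the
prefix before it represents $g$ once all $a$ and $b$ are deleted. For
$g,h\in\Lambda$, let $n_w(g,h)$ be the number of pairs consisting of a $b$ located
at $h$ and a later $a$ located at $g$.

\begin{prop}\label{prop:criterion}
The word $w$ is trivial in $\mathscr G(\mathcal T_{\mathcal R})$ if and only if
the following conditions hold.
\begin{enumerate}
\item[(i)] After deleting all $a$ and $b$, it represents $1\in\Lambda$.
\item[(ii)] For every $g\in\Lambda$, the number of $a$ located at $g$ and the
number of $b$ located at $g$ are both even.
\item[(iii)] Whenever $n_w(g,h)$ is odd, $g^{-1}h$ is harmless.
\end{enumerate}
\end{prop}
\begin{proof}
Say that $(g,h)\in\Lambda^2$ \emph{clashes} if $A(u^g)=B(u^h)=1$ for some sequence
$u$ of rows that ends with an alarm row. We first find the clashing pairs, and
then show that different pairs cannot cancel each other.

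\paragraph{Clashing Pairs}
We claim that $(g,h)$ clashes if and only if $g^{-1}h$ is not harmless. Replacing
$u$ by $u^g$, we may assume $g=1$.

Suppose that $u$ ends with an alarm row and $A(u)=B(u^h)=1$. We follow the
sections $(f,p)$ of $h$ along $u$; the number $p$ never changes. Probe rows do not
change $f$ either. For any other row, of length $\ell$, we have $x=\xi$ and
$x+p=\eta=\xi+2^{\ell-1}$ in $\Z/2^\ell$. This forces $p\neq0$ and
$\ell=\nu(p)+1$. Moreover, $r=0$, so \eqref{eq:action} gives
\[
  \bigl(f^{[\ell]}(i),f^{[\ell]}(i+1)\bigr)=v .
\]
If the type of the row is a rule, then this rule applies to $f^{[\ell]}$ at
position $i$. By \eqref{eq:section} and linearity, $f'^{[\ell]}$ is the result.
If the type is $\alarm$, then $f^{[\ell]}$ is faulty and $f'=f$. Thus the necklace
of $h$ is not safe.

Conversely, suppose that $p\neq0$ and that a faulty necklace can be reached from
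$f^{[\ell]}$, where $h=(f,p)$ and $\ell=\nu(p)+1$. For each application of a rule,
at position $i$ say, take a row of length $\ell$ and of this type with
$x=\xi=-i-1$, $\eta=\xi+2^{\ell-1}$ and $r=0$. Append an alarm row built in the
same way from the position of the fault, with $v$ the offending pair. The
resulting sequence $u$ satisfies $A(u)=B(u^h)=1$.

\paragraph{Isolating a Pair}
Let $K\subseteq\Lambda$ be finite and $g,h\in K$. We claim that there is a
non-empty sequence $u_{g,h}$ of probe rows such that, for all $k\in K$,
\begin{equation}\label{eq:isolate}
  A(u_{g,h}^{\,k})=1\iff k=g
  \qquad\text{and}\qquad
  B(u_{g,h}^{\,k})=1\iff k=h .
\end{equation}
Choose $\ell$ so that $(f,p)\mapsto(f^{[\ell]},p\bmod2^\ell)$ is injective on $K$.
For $k=(f_k,p_k)$ and $x\in\Z/2^\ell$, put
$\rho_k(x)=(f_k^{[\ell]}(-x-1),f_k^{[\ell]}(-x))$. For each $x\in\Z/2^\ell$, take
one probe row with this $x$ and with
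\[
  \xi=x+p_g,\qquad \eta=x+p_h,\qquad r=\rho_g(x),\qquad v=\rho_g(x)+\rho_h(x).
\]
An element $k$ acts on each of these rows by \eqref{eq:action}. The results all
pass the test $A$ exactly if $p_k\equiv p_g$ and $\rho_k=\rho_g$. They all pass
the test $B$ exactly if $p_k\equiv p_h$ and $\rho_k=\rho_h$. This proves
\eqref{eq:isolate}.

\paragraph{The Three Conditions}
Apart from the $\delta$-entries, $w$ acts like the element of $\Lambda$ in (i).
So (i) is necessary, and we assume it from now on. Then $w$ multiplies the last
$\delta$-entry of a sequence $u$ of rows by an element $\mu(u)\in\Delta$, and $w$
is trivial if and only if $\mu(u)=1$ for all $u$. The element $\mu(u)$ is a product
with one factor for each occurrence of $a$ or $b$, in the order of $w$. An $a$
located at $g$ contributes $\alpha^{A(u^g)}$. A $b$ located at $h$ contributes
$\beta^{B(u^h)}$ if $u$ ends with an alarm row and $\zeta^{B(u^h)}$ otherwise.

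Let $K$ be the set of all locations in $w$. For $g\in K$, we have
$\mu(u_{g,g})=\alpha^{m}\zeta^{m'}$, where $m$ and $m'$ are the two numbers in
(ii). So (ii) is necessary, and we assume it as well. Now $\mu(u)=1$ unless $u$
ends with an alarm row. In that case, we move every $\alpha$ to the left of every
$\beta$ and obtain $\mu(u)=\zeta^{e(u)}$ with
\[
  e(u)=\sum_{g,h\in K}n_w(g,h)\,A(u^g)\,B(u^h).
\]
If (iii) holds, then no pair with odd $n_w(g,h)$ clashes and $e(u)$ is always even.
If (iii) fails, let $u$ witness that $(g,h)$ clashes, where $n_w(g,h)$ is odd. Since
$u_{g,h}$ consists of probe rows, we have $(u_{g,h}u)^k=u_{g,h}^{\,k}u^k$ for all
$k\in\Lambda$. By \eqref{eq:isolate}, it follows that $e(u_{g,h}u)=n_w(g,h)$. Hence
$w$ is not trivial.
\end{proof}

Next, we deal with the remaining states, which belong to the middle of a row.

\begin{prop}\label{prop:group}
The word problem $W$ of $\mathscr G(\mathcal T_{\mathcal R})$ satisfies
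$\Safe(\mathcal R)\lem W\leq\Safe(\mathcal R)$.
\end{prop}
\begin{proof}
For a necklace $c$ of length $2^\ell$, write each $c(j)$ as a product of elements
of $\Gamma$ and let
\[
  h=c(0)\,t\;c(1)\,t\cdots c(2^\ell-1)\,t\;t^{-2^{\ell-1}} .
\]
This word represents a pair $(f,2^{\ell-1})$ with $f^{[\ell]}=c$. By
Proposition~\ref{prop:criterion}, the word $(a\,hbh^{-1})^2$ is trivial if and only
if $c$ is safe. This is the first reduction.

For the second, let $w$ be a word of length $n$. Suppose first that $w$ involves
only initial states. We can compare the elements of $\Lambda$ represented by two
prefixes in logarithmic space, as this needs only exponent sums and parities. So we
can check (i) and (ii) and find the pairs with odd $n_w(g,h)$. For each of them,
$g^{-1}h=(f,p)$ satisfies $|p|\leq n$. If $p\neq0$, we print the necklace
$f^{[\nu(p)+1]}$, whose length is at most $2n$.

Now let $w$ be arbitrary, and let $m_0$ be minimal with $2^{m_0}\geq2n+5$. We claim
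that every section of $w$ at a string of inner letters is also its section at such
a string of length at most $m_0$. Consider a string of $m>m_0$ inner letters, with
tracks $x,\xi,\eta\in\Z/2^m$. Only $t_1^{\pm1}$ changes such strings, so each state
in $w$ sees a residue $x+j$, where $|j|\leq n$ and $j$ depends only on its position
in $w$. Its section is determined by which of $0$, $-1$, $\xi$ and $\eta$ are equal
to $x+j$, and by whether $\xi=\eta$. Therefore, the section of $w$ is determined by
the following data:
\begin{itemize}
\item for each of the residues $-x$, $\xi-x$ and $\eta-x$, its representative in
$I=\{-n-1,\dots,n+1\}$, or the fact that it has none;
\item whether the last two of these residues are equal.
\end{itemize}
Modulo $2^{m_0}$, the elements of $I$ are distinct and at least two residues have
no representative in $I$. So we can choose three residues modulo $2^{m_0}$ with the
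same data. They determine the required string of length $m_0$.

Consequently, $w$ is trivial if and only if the following holds for every string
$z$ of at most $m_0$ inner letters and every letter $y$: the word $w\cdot z$ fixes
$y$ and, if $y$ is closing, then $w\cdot zy$ is trivial. We can enumerate these
strings and compute the sections in logarithmic space. The sections $w\cdot zy$
with closing $y$ involve only initial states and $\id$, so the first case applies.
\end{proof}

Encoding letters by bits adds states for the middle of a code word. A product of
such states may disagree about where the code words begin. We show that such a
disagreement cannot last longer than logarithmically many steps.

\begin{prop}\label{prop:binary}
Let $\mathcal T$ be a $\mathscr G$-automaton whose states generate a $2$-group of
permutations of its alphabet. There is a $\mathscr G$-automaton $\mathcal B$ over
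$\{0,1\}$ such that $\mathscr G(\mathcal T)$ embeds in $\mathscr G(\mathcal B)$ and
the two word problems are equivalent.
\end{prop}
\begin{proof}
We may add the state $\id$, and letters that every state copies before changing
into $\id$. This does not change the group, so we can assume that there are $2^k$
letters with $k\geq1$. The automorphism group of the binary tree of depth $k$ is a
Sylow $2$-subgroup of the symmetric group on its leaves. We can therefore identify
the alphabet with $\{0,1\}^k$ in such a way that, for every state, each output bit
depends only on the input bits up to the same position.

Encode a letter $y$ by $1\,y\,0^k$, a word of length $N=2k+1$. We call the bits of
$y$ \emph{data bits} and the others \emph{fixed bits}. Besides an identity state,
$\mathcal B$ has the \emph{live} states $(q,e)$, where $q$ is a state of
$\mathcal T$ and $e$ is a proper prefix of a code word. The \emph{phase} of $(q,e)$
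is $|e|$. This state copies fixed bits, transforms data bits as $q$ does, and
appends the bit it has read to $e$. When the code word of $y$ is complete, it
changes into $(q\cdot y,\varepsilon)$. If a fixed bit has the wrong value, it
copies this bit and changes into the identity state. Inverse states also check and
copy the fixed bits of their phase and change only data bits.

In a word over the states $(q,\varepsilon)^{\pm1}$, all states detect the first
wrong fixed bit simultaneously. Up to this bit, the word acts as the corresponding
word for $\mathcal T$. Hence $q\mapsto(q,\varepsilon)$ defines an embedding, and the
word problem for $\mathcal T$ is many-one reducible to that for $\mathcal B$.

For the converse, let $w$ be a word of length $n\geq1$ over all states of
$\mathcal B$ and their inverses. List its live states in order, and let $\kappa(w)$
be the number of neighbors in this list with different phases. We claim that
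\[
  \kappa(w)\geq2\,\kappa(w\cdot u)\qquad\text{for all } u\in\{0,1\}^N .
\]
Let $s$ and $s'$ be states in $w$ that are still live after $u$, are neighbors
among such states, and have phases differing by $j\not\equiv0\pmod N$. One of $j$
and $-j$ is congruent to a number in $\{k+1,\dots,2k\}$. So there is a position in
$u$ at which one of $s,s'$ expects the fixed bit $1$ and the other expects a fixed
bit $0$. Both see what they expect, so some state between them changes this bit.
That state is live in $w$ and regards the bit as a data bit. Its phase thus differs
from those of $s$ and $s'$, and the phase changes at least twice between them in
$w$. This proves the claim.

After any $N(\lfloor\log_2n\rfloor+1)$ input bits, all live states therefore have
the same phase. We extend each such input in all ways by the fewer than $N$ bits
needed to reach phase $0$. The word $w$ is trivial if and only if it fixes all the
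resulting inputs and its sections at them are trivial. These sections are words for
$\mathcal T$, and we can list them in logarithmic space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement implies the second, and the second implies the third by
Proposition~\ref{prop:necessary}. For a coinductive $S$, take $\mathcal M$ from
Proposition~\ref{prop:machine} and put $\mathcal R=\mathcal R_{\mathcal M}$. A
configuration whose length is a power of $2$ is itself a necklace. So
Proposition~\ref{prop:necklace} gives $S\lem\Safe(\mathcal R)\leq S$. Now apply
Proposition~\ref{prop:group} to $\mathcal R$ and Proposition~\ref{prop:binary} to
$\mathcal T_{\mathcal R}$.
\end{proof}

In a subgroup, we can avoid interrupted computations altogether by offering only
the pieces of initial configurations as generators.

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
We fix a universal linear-bounded machine $\mathcal U$ with the following property.
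For every deterministic linear-bounded machine $\mathcal M$, there are a power of
two $m$ and a word $E$ of length $m-2$ without end markers such that, with the
blocks
\[
  [\lend]=\lend E\,\square,\qquad
  [s]=s\,E\,\square\quad(s\in\{0,1,\square\}),\qquad
  [\rend]=\$\,E\,\rend ,
\]
the machine $\mathcal U$ raises the alarm on $[\lend][s_1]\cdots[s_n][\rend]$ if
and only if $\mathcal M$ does so on $\lend s_1\cdots s_n\rend$. Here, both machines
start on $\lend$ in their start states. The word $E$ holds the program of
$\mathcal M$ and enough room to simulate one of its cells. Let $U$ be the group that
Proposition~\ref{prop:binary} yields for $\mathcal T_{\mathcal R}$ with
$\mathcal R=\mathcal R_{\mathcal U}$. It contains $\mathscr G(\mathcal T_{\mathcal R})$.

Let $L\subseteq\{0,1\}^*$ be decidable in polynomial space $q$. Choose $\mathcal M$
so that it raises the alarm on $s_1\cdots s_n\in\{0,1,\square\}^*$ unless this word
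is of the form $x\square^j$ with $n\geq q(|x|)$ and $x\in L$. In the five blocks,
tag $\lend$ with the start state of $\mathcal U$ and all other symbols with
$\mathsf R$. Each block then defines an element $(f,0)$ of $\Lambda$, where $f$
spells the block on $\{0,\dots,m-1\}$ and vanishes elsewhere. Let $\Lambda_0$ be
generated by these five elements and $t^m$, and let $H$ be generated by
$\Lambda_0$, $a$ and $b$.

All locations in a word over the generators of $H$ lie in $\Lambda_0$. By
Proposition~\ref{prop:criterion}, the word problem of $H$ thus reduces to the safety
of necklaces $f^{[\nu(p)+1]}$ with $(f,p)\in\Lambda_0$ and $p\neq0$. Since $m$ divides
$p$, such a necklace splits into segments of length $m$, each of which is the sum of
a subset of the five blocks. The blocks begin with distinct basis vectors. So the
necklace is faulty unless each of these subsets has exactly one element. If it is
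not faulty, then, by Proposition~\ref{prop:necklace}, it either has no state and is
safe, or is a concatenation of initial configurations
$[\lend][s_1]\cdots[s_n][\rend]$. For each of these, we check the form $x\square^j$
and the inequality $n\geq q(|x|)$, and print $x$. This shows $W\leq L$.

Conversely, given $x$, pad it with blanks to a length $n\geq q(|x|)$ such that $n+2$
is a power of $2$. The corresponding initial configuration of $\mathcal U$ is a
necklace of length $2^\ell=m(n+2)$, and $m$ divides $2^{\ell-1}$. So the element $h$
from the proof of Proposition~\ref{prop:group} lies in $\Lambda_0$ and is easily
written in its generators. The word $(a\,hbh^{-1})^2$ is trivial if and only if
$x\in L$.
\end{proof}

\subsection{Applications}

Above \cc{P}, it is convenient to allow polynomial time in the definition of a
coinductive language. This gives no new polynomial-time degrees.

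\begin{prop}\label{prop:polytime}
Let $S$ be defined like a coinductive language, but with $\Bad$ and $f_1,\dots,f_d$
computable in polynomial time. Then there is an automaton group over $\{0,1\}$ whose
word problem $W$ satisfies $S\lem W$ and is conjunctively reducible to $S$ in
polynomial time.
\end{prop}
\begin{proof}
Take a deterministic one-tape machine that, started on $x$ in its $i$-th start
state, halts with $f_i(x)$ on its tape and reports whether $x\in\Bad$. Let the
polynomial $T(|x|)$ bound its time and space. We define a coinductive language $S'$.
Its instances consist of a unary number $n$, a configuration on $T(n)$ cells and a
counter in $\{0,\dots,T(n)\}$, encoded with a length that depends only on $n$. Call an
instance \emph{finished with $x$} if the machine has halted without a report and
with the word $x$ of length $n$ on its tape. In this case, the $i$-th map restarts
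the machine on $x$ in its $i$-th start state, with a full counter. If the machine has
not halted, then every map performs one step and decreases the counter. All
malformed instances, and all others on which these maps cannot be carried out, are
bad and are left unchanged.

An instance finished with $x$ is in $S'$ if and only if $x\in S$. Every instance
becomes bad or finished within $T(n)$ deterministic steps. So $S\lem S'$, and $S'$ is
conjunctively reducible to $S$ in polynomial time. Apply Theorem~\ref{thm:main} to
$S'$.
\end{proof}

\begin{prop}\label{prop:classes}
There are automaton groups over $\{0,1\}$ whose word problems are
\begin{enumerate}
\item complete, under many-one log-space reductions, for any one of the classes
\cc{NL}, \cc{P}, $\Sigma_k^{\mathrm p}$ and $\Pi_k^{\mathrm p}$ for $k\geq1$,
$\oplus\cc{P}$, \cc{PP} and \cc{PSpace};
\item polynomial-time Turing equivalent to graph isomorphism, or to integer
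factorization;
\item in \cc{NP} but neither in \cc{P} nor \cc{NP}-complete, if
$\cc{P}\neq\cc{NP}$.
\end{enumerate}
\end{prop}
\begin{proof}
The class \cc{NL} is closed under $\leq$, and the other listed classes are closed
under polynomial-time conjunctive reductions (for \cc{PP}, see \cite{FR}). So it
suffices to find suitable languages $S$. Non-reachability in graphs of out-degree at
most $2$ is \cc{NL}-complete and coinductive: the two maps move the start vertex along
an edge, and an instance is bad if start and target agree.

In the other cases, we use Proposition~\ref{prop:polytime}. It applies whenever, in
polynomial time, we can either decide an instance or replace it by an equivalent one
of the same length, provided that repeated replacement terminates. In particular, it
applies to every language in \cc{P}. Numbers below are written with a fixed number of
bits, and tuples are ordered lexicographically.

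Consider a quantified Boolean formula $Q_1z_1\cdots Q_mz_m\,\varphi$ together with
$y\in\{0,1\}^m$. Call \emph{false} neutral for $\exists$ and \emph{true} neutral for
$\forall$. Let $\varphi_y(z)=\varphi(z)$ for $z\geq y$. For $z<y$, let $\varphi_y(z)$
be the neutral value for $Q_i$, where $i$ is the first position in which $z$ and $y$
differ. We ask whether $Q_1z_1\cdots Q_mz_m\,\varphi_y$ is true. Let $i$ be maximal
such that $y_i=0$ and $\varphi(y)$ is neutral for $Q_i$. If there is no such $i$, then
the answer is $\varphi(y)$. Otherwise, the subformula obtained by fixing
$y_1,\dots,y_i$ has the neutral value $\varphi(y)$, and we may replace $y$ by
$y_1\cdots y_{i-1}10\cdots0$. For $y=0\cdots0$, we recover the original formula. So
this problem is \cc{PSpace}-complete, and restricting the quantifier prefix makes it
complete for $\Sigma_k^{\mathrm p}$ or $\Pi_k^{\mathrm p}$.

For \cc{PP} and $\oplus\cc{P}$, ask whether the number of assignments $z\geq y$
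satisfying a formula is at least $c$, or congruent to $c$ modulo $2$. A step evaluates
the formula at $y$, updates $c$ and increases $y$; the last $y$ is decided directly.

For graph isomorphism, ask whether two graphs on $\{1,\dots,n\}$ have an isomorphism
whose tuple of values is at least a given $y\in\{1,\dots,n\}^n$. A step tests $y$ and
increases it. The question splits into polynomially many questions about isomorphisms
with prescribed initial values, and these reduce to graph isomorphism by coloring
vertices. For factorization, ask whether a number has a prime divisor between $y$ and
$y'$. A step tests $y$, using \cite{AKS}, and increases it. Binary search shows that
this question is equivalent to factoring.

Finally, let $S$ be the \cc{NP}-complete language obtained above, and assume
$\cc{P}\neq\cc{NP}$. Ladner's construction \cite{Ladner} yields a set $D$ of lengths,
decidable in polynomial time from unary input, such that $\{x\in S : |x|\in D\}$ is
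neither in \cc{P} nor \cc{NP}-hard under Turing reductions. We obtain this language
by adding all words whose length is not in $D$ to $\Bad$.
\end{proof}

The case of \cc{PSpace} recovers the theorem of \cite{WW}. We end by comparing our two
theorems. Let $\cc{ESpace}=\cc{DSpace}(2^{O(n)})$ and $\cc{E}=\cc{DTime}(2^{O(n)})$.

\begin{prop}\label{prop:gap}
Unless $\cc{ESpace}\subseteq\cc{E}^{\Sigma_2^{\mathrm p}}$, the group $U$ has a finitely
generated subgroup whose word problem is not polynomial-time Turing equivalent to the
word problem of any automaton semigroup.
\end{prop}
\begin{proof}
Suppose that there is no such subgroup, and let $L\subseteq\{0,1\}^*$ be in
\cc{ESpace}. Let $L'$ consist of the words $1^n$ for which the usual binary expansion
of $n$ is $1x$ with $x\in L$. Then $L'\in\cc{PSpace}$. By Theorem~\ref{thm:subgroups}
and our assumption, $L'$ is polynomial-time Turing equivalent to the word problem $W$
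of an automaton semigroup. Since $L'$ is unary, $W$ has polynomial-size circuits.
Propositions~\ref{prop:necessary} and~\ref{prop:KL} give $W\in\Sigma_2^{\mathrm p}$.
Hence $L'\in\cc{P}^{\Sigma_2^{\mathrm p}}$ and $L\in\cc{E}^{\Sigma_2^{\mathrm p}}$.
\end{proof}

Some assumption is needed here, because all these word problems are polynomial-time
equivalent if $\cc{P}=\cc{PSpace}$. Our method also says nothing about which degrees
occur for \emph{finitely presented} automaton groups. We leave this question open.

\section*{Summary of the results}
\begin{itemize}
\item The log-space degrees of word problems of automaton groups are exactly the
degrees of coinductive languages, and the binary alphabet suffices
(Theorem~\ref{thm:main}).
\item Automaton semigroups, automaton-inverse semigroups and automaton groups realize
the same degrees (Theorem~\ref{thm:main}).
\item There are automaton groups with word problems complete for \cc{NL}, \cc{P}, each
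level of the polynomial hierarchy, $\oplus\cc{P}$ and \cc{PP}. Graph isomorphism,
factoring and, if $\cc{P}\neq\cc{NP}$, \cc{NP}-intermediate degrees occur as well
(Proposition~\ref{prop:classes}).
\item The finitely generated subgroups of one automaton group realize all degrees in
\cc{PSpace} (Theorem~\ref{thm:subgroups}).
\item If the word problem of an automaton semigroup has polynomial-size circuits, then
it is in $\Sigma_2^{\mathrm p}$ (Propositions~\ref{prop:necessary}
and~\ref{prop:KL}). So automaton groups miss some degrees in \cc{PSpace} unless
\cc{ESpace} lies in the exponential hierarchy (Proposition~\ref{prop:gap}).
\end{itemize}

\end{document}
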